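# Exact exchange field of a quantum dot coupled to ferromagnetic leads: onset of the Kondo peak splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single-level quantum dot with infinite Coulomb repulsion between two ferromagnetic leads of polarization $P$ and relative angle $\theta$. From an identity for Bethe wave functions we obtain its free energy exactly to first order in $P\cos(\theta/2)$, for any tunnel coupling, level position, temperature and magnetic field. At zero temperature this gives the exchange field in closed form throughout the Kondo, mixed-valence and empty-orbital regimes. In the Kondo regime it fixes, including the prefactor, the polarization at which the zero-bias peak splits and the range of angles in which the Kondo effect survives.

## I. Introduction

A quantum dot (QD) between two ferromagnetic (FM) leads is a spin valve governed by Coulomb correlation. Virtual tunneling lowers its two spin states by unequal amounts, so the leads act on it as an exchange field $B_{\rm ex}$. This field splits the Kondo peak, can be cancelled by an applied field, and can be tuned by a gate [1]. It also shifts the spin resonance of a molecule under a magnetic tip [2]. How large is it when the charge of the dot fluctuates strongly, and at what polarization does it split the Kondo peak?

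Ma, Dong and Lei [3] treated the FM/QD/FM system in a slave-boson mean-field approximation. They found splitting near $P\approx0.7$ for parallel leads, and a linear conductance that is always smallest for antiparallel leads. Martinek *et al.* [4] obtained the exchange field to first order in the level width $\Gamma$. Numerical renormalization group (NRG) studies confirmed it [5] and extended the analysis to noncollinear leads [6] and finite bias [7]. Kashcheyevs *et al.* [8] combined a perturbative field with the exact magnetization of the Kondo model. Very recently Cornaglia and Aligia [9] computed $B_{\rm ex}$ by NRG for all level positions and improved the perturbative formula. They found that none of the analytic approximations describes the mixed-valence regime. The Bethe-ansatz solution of the Anderson model [10] does not directly help, because it requires equal widths for the two spins.

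In this paper we show that the first-order effect of unequal widths can nevertheless be calculated exactly when the repulsion $U$ is infinite. We express the spin-resolved tunneling energy of a Bethe eigenstate through derivatives of its roots with respect to boundary twists. This step is suggested by the formulas for generalized currents in integrable chains [11] and by the factorization of antisymmetric products of currents [12], but we derive it directly. It is exact on a finite ring. The thermodynamic limit then uses the standard string form of the roots [10].

We find that the polarization correction to the free energy is a single integral over known properties of the unpolarized dot. The resulting exchange field is smooth through the mixed-valence regime. In the two limits where fourth-order perturbation theory applies, it agrees with that theory. First order in the polarization suffices to locate the splitting in the Kondo regime, because the threshold there is exponentially small.

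## II. Formulation

We take the symmetric junction of Ref. [3], with flat bands of half-width $D$ much larger than all other energies except $U=\infty$. With the $z$ axis along the bisector of the two magnetizations, the coupling matrices are

$$\mathbf\Gamma_{L,R}=\Gamma\left[1+P\left(\sigma_z\cos\tfrac\theta2\pm\sigma_x\sin\tfrac\theta2\right)\right].\tag{1}$$

In equilibrium only their average matters. The level therefore has half-widths $\Gamma_\sigma=\Gamma(1+\sigma p)$, where $p=P\cos(\theta/2)$, and the Hamiltonian reduces to

$$H=\sum_\sigma\Big\{\int dx\,\psi_\sigma^\dagger(-i\partial_x)\psi_\sigma+\epsilon_d\,d^\dagger_\sigma d_\sigma+\sqrt{2\Gamma_\sigma}\,\big[\psi^\dagger_\sigma(0)d_\sigma+h.c.\big]\Big\},\tag{2}$$

with double occupancy excluded. A field $B$ along $z$ shifts the levels to $\epsilon_{d\sigma}=\epsilon_d-\sigma B/2$. For a wide band this is equivalent to chemical potentials $\sigma B/2$, which leave the eigenstates unchanged.

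Let $F_0(x)$ and $n_\sigma(x)$ be the impurity free energy and occupations of the *unpolarized* model with its level at $x$, at the given $B$ and temperature $T$. Put $\eta_\sigma=1-n_\sigma$. Our central result is

$$\frac{\partial F}{\partial p}\Big|_{p=0}=-\frac{\Gamma}{\pi}\int_{-D}^{D}dx\;w(x)\,\frac{\eta_\uparrow(x)\eta_\downarrow(\epsilon_d)-\eta_\downarrow(x)\eta_\uparrow(\epsilon_d)}{x-\epsilon_d},\tag{3}$$

$$w(x)=\big\{1+e^{[F_0(x)-2x]/T}\big\}^{-1}.\tag{4}$$

To derive it we need the average of $\partial H/\partial p$ at $p=0$.

Place the system on a ring $-L<x<0$, closed through the dot, with twists $\varphi_\sigma$. Define

$$z=\epsilon_d-i\Gamma,\qquad g(k)=\frac1{k-z},\qquad s(k)=\frac{k-z^*}{k-z}=1-2i\Gamma g(k).$$

For $x_1<\dots<x_N$ the empty-dot component of a Bethe eigenstate is [10]

$$\Psi=\sum_\pi A_\pi\exp\Big(i\sum_jk_{\pi_j}x_j\Big),\tag{5}$$

where $\pi$ runs over permutations and $A_\pi$ is a vector in the space of $N$ spins. The occupied-dot component is obtained by setting $x_N=0$ and multiplying each term by $\sqrt{2\Gamma}\,g(k_{\pi_N})$. The amplitudes obey three conditions:

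(i) At $x_j=x_{j+1}$ the function is a singlet in the spins $j,j+1$.

(ii) At the same point, the singlet part of $(k_{\pi_j}-k_{\pi_{j+1}}+2i\Gamma)\Psi$ vanishes.

(iii) A term whose first electron $(k,\sigma)$ is at $-L$ equals $(-1)^{N-1}e^{-i\varphi_\sigma}s(k)$ times the term with that electron placed last, at $0$.

Conditions (i) and (ii) hold separately for each pair of terms related by exchanging $\pi_j$ and $\pi_{j+1}$. With $e_n(x)=(x-in\Gamma)/(x+in\Gamma)$, the Bethe equations are

$$e^{ik_jL}e_1(k_j-\epsilon_d)=e^{i\varphi_\uparrow}\prod_\alpha e_1(k_j-\Lambda_\alpha),\qquad
\prod_je_1(k_j-\Lambda_\alpha)=e^{i(\varphi_\downarrow-\varphi_\uparrow)}\prod_{\beta\ne\alpha}e_2(\Lambda_\beta-\Lambda_\alpha).\tag{6}$$

We consider regular solutions, which depend smoothly on the twists. Writing $\partial_\sigma=\partial/\partial\varphi_\sigma$, we introduce

$$Q(\lambda)=\prod_j(k_j-\lambda),\qquad J_\sigma=\partial_\sigma\ln Q(z)=\sum_j\frac{\partial_\sigma k_j}{k_j-z}.\tag{7}$$

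Let $\Psi[\beta_1\dots\beta_n]$ denote Eq. (5) with its last $n$ coordinates set to zero and those electrons weighted, in order, by functions $\beta_1(k),\dots,\beta_n(k)$. Let $\Psi'$ be the same state at nearby twists $\varphi'_\sigma$. We write $\langle\alpha_1\dots\alpha_n|\beta_1\dots\beta_n\rangle_{\sigma_1\dots\sigma_n}$ for the overlap of $\Psi'[\alpha]$ with $\Psi[\beta]$. The last $n$ spins are fixed, the other spins are summed, and the other coordinates are integrated over the ordered region.

By (i), two adjacent equal weights force a singlet. Three adjacent equal weights give zero, since no state of three spins $1/2$ is totally antisymmetric.

We now derive a Green identity. Take two functions $\Phi,\Phi'$ of $M$ coordinates that obey (i) and (ii). In each term of $\Phi'^\dagger\Phi$ put $D_j=k_{\pi_j}-z^*$ and $D'_j=(k'_{\pi'_j}-z)^*$. Then

$$\prod_jD_j-\prod_jD_j'=\sum_j(D_j-D'_j)W_j,\qquad W_j=\prod_{l<j}D'_l\prod_{l>j}D_l,\tag{8}$$

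and $D_j-D_j'$ acts as $-i\partial/\partial x_j$. Integration over the ordered region leaves $-iW_M$ at $x_M=0$, $+iW_1$ at $x_1=-L$, and $-i(W_j-W_{j+1})$ on each wall $x_j=x_{j+1}=x$.

The wall term contains the factor $D_{j+1}-D'_j$. Each of its two parts leaves one of the functions unweighted on the pair, so only the singlet contributes. By (ii) the factor can be replaced by $\frac12(D_j+D_{j+1}-D'_j-D'_{j+1})$, which acts as $-\frac i2\partial/\partial x$ along the wall. We can therefore integrate once more. The terms in which three coordinates meet vanish, because one of the functions then carries three equal weights. There remain $-\frac12\prod_{l<M-1}D'_l$ with two coordinates at $0$, and $+\frac12\prod_{l>2}D_l$ with two coordinates at $-L$.

We apply this to $\Phi=\Psi[s^n]$ and $\Phi'=\Psi'[1^n]$, where a power denotes a repeated weight. A product of $D$'s over the remaining electrons equals $Q(z^*)$ times a weight $1/(k-z^*)$ on each removed electron, and similarly for $D'$. Electrons at $-L$ are carried to the last positions by (iii), each acquiring a factor $\tau_\sigma=e^{-i(\varphi_\sigma-\varphi'_\sigma)}$. Using $s/(k-z^*)=g$ we obtain

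$$r\Big\{\langle1^n|g^n\rangle-i\langle1^ns|\tau|g^{n+1}\rangle-\tfrac12\langle1^nss|\tau\tau|g^{n+2}\rangle\Big\}
=\langle g^n|s^n\rangle-i\langle g^{n+1}|1s^n\rangle-\tfrac12\langle g^{n+2}|11s^n\rangle .\tag{9}$$

Here $r=Q(z^*)/Q'(z)^*$. The spins of the original $n$ electrons are fixed, and those of the additional electrons are summed.

Denote the empty-dot overlap by $I$, and define ($\bar\sigma=-\sigma$)

$$\begin{aligned}
&a_\sigma=\langle1|g\rangle_\sigma,&&b_\sigma=\langle1s|gg\rangle_{\sigma\bar\sigma},&&u=\langle11|gg\rangle_{\uparrow\downarrow},&&\nu_\sigma=2\Gamma\langle g|g\rangle_\sigma,\\
&\tilde a_\sigma=\langle g|1\rangle_\sigma,&&\tilde b_\sigma=\langle gg|1s\rangle_{\sigma\bar\sigma},&&\tilde u=\langle gg|11\rangle_{\uparrow\downarrow}.
\end{aligned}\tag{10}$$

The full overlap of the two eigenstates is $\mathcal N=I+\nu_\uparrow+\nu_\downarrow$. For two electrons,

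$$2s_2-1-s_1s_2=-2i\Gamma g_1g_2\,(k_1-k_2+2i\Gamma),$$

so (ii) gives $\langle ss|gg\rangle_{\uparrow\downarrow}=b_\uparrow+b_\downarrow-u$, and likewise with tildes. Dropping the brackets that contain three equal weights, Eq. (9) for $n=0,1,2$ reads

$$r\Big\{I-i\sum_\sigma\tau_\sigma(a_\sigma+i\nu_\sigma)-\tau_\uparrow\tau_\downarrow(b_\uparrow+b_\downarrow-u)\Big\}=I-i\sum_\sigma\tilde a_\sigma-\tilde u,\tag{11}$$

$$r\,(a_\sigma-i\tau_{\bar\sigma}b_\sigma)=\tilde a_\sigma-i\nu_\sigma-i\tilde b_{\bar\sigma},\tag{12}$$

$$r\,u=\tilde b_\uparrow+\tilde b_\downarrow-\tilde u.\tag{13}$$

Adding to Eq. (11) $i$ times the spin sum of Eq. (12), and subtracting Eq. (13), gives

$$r\Big\{\mathcal N+\sum_\sigma(1-\tau_\sigma)(ia_\sigma-\nu_\sigma+\tau_{\bar\sigma}b_\sigma)-(1-\tau_\uparrow\tau_\downarrow)u\Big\}=\mathcal N.\tag{14}$$

At equal twists this gives $r=1$, that is, $Q(z^*)=Q(z)^*$. For a normalized state, the first order in $\varphi_\sigma-\varphi_\sigma'$ gives

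$$J_\sigma^*=a_\sigma+in_\sigma+y_\sigma,\qquad y_\sigma=-i(b_\sigma-u).$$

The field $\psi(0)$ is the mean of its incoming and outgoing values, so $\langle\psi^\dagger_\sigma(0)d_\sigma\rangle=\sqrt{2\Gamma}\,(a_\sigma+in_\sigma/2)$. This is real, because $n_\sigma$ is stationary. At equal twists Eq. (12) then gives $b_\sigma=b_{\bar\sigma}^*$, and Eq. (13) gives ${\rm Re}\,u={\rm Re}\,b_\sigma$. Hence $y_\sigma$ is real, and

$$J_\sigma=a_\sigma+y_\sigma,\qquad {\rm Im}\,J_\sigma=-n_\sigma/2.\tag{15}$$

It remains to find $y_\uparrow-y_\downarrow$. Set $\tau_\uparrow=\tau_\downarrow=\tau$, let a subscript $z$ denote the difference between up and down, and put $\tilde y_z=i\tilde b_z$. The spin difference of Eq. (12), and its complex conjugate with $\Psi$ and $\Psi'$ interchanged, are

$$r(a_z+\tau y_z)=\tilde a_z+\tilde y_z-i\nu_z,\qquad \tilde a_z+\tau\tilde y_z=\tilde r\,(a_z+y_z+i\nu_z),$$

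where $\tilde r=Q(z)/Q'(z)$. Eliminating $\tilde a_z$, we find

$$(r-1)(a_z+y_z)+(\tau-1)(ry_z+\tilde y_z)=(\tilde r-1)(a_z+y_z+i\nu_z).\tag{16}$$

To first order in the common twist this is $J^*J_z-2iy_z=JJ_z^*$, with $J=J_\uparrow+J_\downarrow$. Thus $y_z={\rm Im}(J^*J_z)=n_\downarrow{\rm Re}J_\uparrow-n_\uparrow{\rm Re}J_\downarrow$. Since $\langle\partial H/\partial p\rangle=2\Gamma\,{\rm Re}\,a_z$, we arrive at

$$\Big\langle\frac{\partial H}{\partial p}\Big\rangle=2\Gamma\big[(1-n_\downarrow)\,{\rm Re}J_\uparrow-(1-n_\uparrow)\,{\rm Re}J_\downarrow\big].\tag{17}$$

This holds for every regular Bethe eigenstate, at any $N$ and $L$.

In the thermodynamic limit the roots consist of real unpaired $k_j$, pairs $k=\Lambda_\alpha\pm i\Gamma$ with real $\Lambda_\alpha$, and spin strings that carry no charge [10]. The charge roots extend down to $-D$. Multiplying the Bethe equations of one pair gives

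$$e^{2i\Lambda_\alpha L}e_2(\Lambda_\alpha-\epsilon_d)=e^{i(\varphi_\uparrow+\varphi_\downarrow)}\prod_je_1(\Lambda_\alpha-k_j)\prod_{\beta\neq\alpha}e_2(\Lambda_\alpha-\Lambda_\beta),\tag{18}$$

where $j$ now runs over unpaired roots and $\beta$ over pairs. By Eq. (15), the occupation for a level at $x$ is

$$n_\sigma(x)=2\pi\Big[\sum_jK_1(x-k_j)\,\partial_\sigma k_j+\sum_\beta K_2(x-\Lambda_\beta)\,\partial_\sigma\Lambda_\beta\Big],\qquad K_n(x)=\frac{n\Gamma/\pi}{x^2+n^2\Gamma^2}.\tag{19}$$

Here we have used the fact that moving the level changes the root densities only at order $1/L$.

Differentiating the logarithm of Eq. (18) gives $2\pi\rho(\Lambda_\alpha)\,\partial_\sigma\Lambda_\alpha=\eta_\sigma(\Lambda_\alpha)$, where $\rho$ is the density of available pair rapidities. In Eq. (7), the unpaired roots and the upper members of the pairs give the Hilbert transform of Eq. (19). The lower members give poles on the real axis. Therefore

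$$2\pi\,{\rm Re}J_\sigma={\rm P}\!\!\int\frac{n_\sigma(x)\,dx}{x-\epsilon_d}+\sum_\alpha\frac{\eta_\sigma(\Lambda_\alpha)}{\rho(\Lambda_\alpha)(\Lambda_\alpha-\epsilon_d)}.\tag{20}$$

The last sum is singular when $\epsilon_d$ lies among the $\Lambda_\alpha$, but the singularity cancels in Eq. (17). The combined sum thus becomes the integral of the regular kernel in Eq. (3), weighted by the filling fraction $f(x)$ of the pairs.

In the first term of Eq. (20), the region $|x|>D$ contains only Lorentzian tails and contributes nothing as $D\to\infty$. In the remaining region we write $n_\sigma=1-\eta_\sigma$, and the constant integrates to zero. This term gives the same kernel with weight $-1$. Together the two terms give Eq. (3), with $w=1-f$.

Finally, Eqs. (6) and (18) show that a pair at $x$ shifts all other roots by the opposite of the phases produced by a dot with its level at $x$. Its dressed energy is therefore $2x-F_0(x)$. The thermal filling $f=\{1+e^{[2x-F_0(x)]/T}\}^{-1}$ then gives Eq. (4).

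## III. Analytical results and discussions

Following Ref. [9], we define $-B_{\rm ex}$ as the applied field that makes $n_\uparrow=n_\downarrow$. For small $B$ write $\eta_\sigma=\eta-\sigma\chi B$, where $\chi$ is the susceptibility of $m=(n_\uparrow-n_\downarrow)/2$. The field-dependent part of $F_0$ is $-\chi B^2/2$, so Eq. (3) gives

$$B_{\rm ex}=\frac{2p\Gamma}{\pi}\int_{-D}^Ddx\,\frac{w(x)}{x-\epsilon_d}\Big[\eta(x)-\eta(\epsilon_d)\frac{\chi(x)}{\chi(\epsilon_d)}\Big]+O(p^3)\tag{21}$$

at any temperature. There is no $p^2$ term, because reversing all spins changes the signs of $p$ and $B$. The zero-field magnetization is $m=\chi B_{\rm ex}$ to first order in $p$.

At $T=0$ the weight $w$ is a unit step at the point $\Lambda_0$ where $2\Lambda_0=F_0(\Lambda_0)$. Put $\epsilon^*=\epsilon_d-\Lambda_0$ and $t=\pi\epsilon^*/\Gamma$. The pair sum in Eq. (19) is the convolution of $K_2$ with $f\eta_\sigma$. As $B\to0$ the unpaired roots recede to $-\infty$, and inverting $1+K_2$ gives the known zero-field equations [10]

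$$\eta(t)=\tfrac12+\int_0^\infty R(t-t')\eta(t')dt',\qquad\chi(t)=Ce^{-t/2}+\int_0^\infty R(t-t')\chi(t')dt'.\tag{22}$$

The Fourier transform of $R$ is $(1+e^{2\pi|\omega|})^{-1}$. We have the factorization $1+e^{-2\pi|\omega|}=\gamma(i\omega)\gamma(-i\omega)$, with

$$\gamma(y)=\frac{\sqrt{2\pi}\,(y/e)^y}{\Gamma_{\rm E}(\frac12+y)},$$

where $\Gamma_{\rm E}$ is Euler's gamma function. The Wiener–Hopf solutions are

$$\int_0^\infty e^{-yt}\eta\,dt=\frac{\gamma(y)}{\sqrt2\,y},\qquad\int_0^\infty e^{-yt}\chi\,dt=\frac{\chi_0\gamma(y)}{y+\frac12},\qquad\chi_0=C\sqrt{\pi/e}.\tag{23}$$

Using $\gamma(-y\pm i0)=(1+e^{\mp2\pi iy})/\gamma(y)$, we obtain for $t>0$

$$\eta=1-\frac1{\sqrt2\,\pi}\int_0^\infty\frac{e^{-yt}\sin2\pi y}{y\,\gamma(y)}dy,\qquad
\chi=\frac{\chi_0}{\pi}\int_0^\infty\frac{e^{-yt}\sin2\pi y}{(\frac12-y)\gamma(y)}dy.\tag{24}$$

The values for $t<0$ follow by inserting these into Eq. (22).

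The constants are fixed by the empty-orbital limit, where $\chi\to\Gamma/2\pi\epsilon_d^2$ and $F_0\to(2\Gamma/\pi)\ln(\epsilon_d/D)$. The first condition gives $\chi_0=\pi/(4\sqrt2\,\Gamma)$. For the second we use $dF_0/d\epsilon_d=2(1-\eta)$ and $\int_0^t(1-\eta)dt'\to\ln(et/4)$, which follows from Eq. (23). We recover the known relations

$$\epsilon^*=\epsilon_d+\frac\Gamma\pi\ln\frac{\pi eD}{4\Gamma},\qquad T_K\equiv\frac1{4\chi}\simeq\sqrt{\frac2{\pi e}}\,\Gamma e^{t/2}\quad(t\to-\infty).\tag{25}$$

The zero-temperature exchange field is now

$$B_{\rm ex}=\frac{2p\Gamma}{\pi}\Big[\ln\frac D{|\epsilon^*|}+\Phi_\eta(t)-\frac{\eta(t)}{\chi(t)}\Phi_\chi(t)\Big],\tag{26}$$

where $\Phi_\eta$ and $\Phi_\chi$ are the principal-value integrals of $[\eta(t')-1]/(t'-t)$ and $\chi(t')/(t'-t)$ over $t'>0$. For $t<0$ they follow directly from Eq. (23), and for $t>0$ by rotating the $y$ contour onto the negative axis:

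$$\begin{aligned}
t<0:\quad&\Phi_\eta=\int_0^\infty\frac{dy}y\,e^{yt}\Big[\frac{\gamma(y)}{\sqrt2}-1\Big],&&\Phi_\chi=\chi_0\int_0^\infty\frac{e^{yt}\gamma(y)}{y+\frac12}dy,\\
t>0:\quad&\Phi_\eta=\int_0^\infty\frac{dy}y\,e^{-yt}\Big[\frac{\sqrt2\cos^2\pi y}{\gamma(y)}-1\Big],&&\Phi_\chi=-2\chi_0\int_0^\infty\frac{e^{-yt}\cos^2\pi y}{(\frac12-y)\gamma(y)}dy.
\end{aligned}\tag{27}$$

The logarithmic singularities of the three terms in Eq. (26) cancel at $t=0$. The exchange field thus passes smoothly through the charge degeneracy point, where perturbation theory diverges.

Both asymptotic regimes follow from the expansion

$$\gamma(y)/\sqrt2=\exp\big[y(\ln4y+\gamma_{\rm E}-1)-\pi^2y^2/4+\dots\big],$$

where $\gamma_{\rm E}$ is Euler's constant. In the Kondo regime the last term of Eq. (26) is exponentially small, and

$$\Phi_\eta=-\frac{\ln(e|t|/4)}{|t|}+\frac{\ln^2(|t|/4)-1-\pi^2/3}{2t^2}+\dots$$

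To this order all logarithms are absorbed by the self-consistent level $\tilde\epsilon=\epsilon_d+(\Gamma/\pi)\ln(D/|\tilde\epsilon|)$:

$$B_{\rm ex}=\frac{2p\Gamma}\pi\Big[\ln\frac D{|\tilde\epsilon|}-\frac{\Gamma^2}{6\tilde\epsilon^2}+\dots\Big]
=\frac{2p\Gamma}\pi\Big(1+\frac{\Gamma}{\pi|\epsilon_d|}\Big)\ln\frac D{|\epsilon_d|}+O(\Gamma^3).\tag{28}$$

For $t\gg1$ we have $\eta\simeq1-1/t$ and

$$\chi\simeq\frac{2\sqrt2\chi_0}{t^2}\Big[1+\frac{3+2\ln(t/4)}t\Big],\qquad\Phi_\chi\simeq-\frac{2\sqrt2\chi_0}{t}\Big[1+\frac{2+\ln(t/4)}t\Big].$$

The empty-orbital result is therefore

$$B_{\rm ex}=2p\Big[\epsilon_d+\frac\Gamma\pi\Big(2\ln\frac D{\epsilon_d}-1\Big)+\dots\Big].\tag{29}$$

These limits can be checked without the Bethe ansatz. Through fourth order in the tunneling amplitude no crossing diagrams occur, and the doublet energies satisfy

$$E_\sigma=\epsilon_{d\sigma}+\frac{\Gamma_\sigma}\pi Y(E_\sigma),\qquad Y(E)=\int_0^D\frac{d\omega}{E-\omega-\Pi(E-\omega)},\qquad\Pi(E)=\sum_\sigma\frac{\Gamma_\sigma}\pi\ln\frac{\epsilon_{d\sigma}-E}D.$$

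The doublet is degenerate at $B=2p\Gamma Y/\pi$. Expanding gives $Y=(1+\Gamma/\pi|\epsilon_d|)\ln(|\epsilon_d|/D)$, in agreement with Eq. (28).

To the same order, the energy of the empty dot is

$$E_0=\sum_\sigma\frac{\Gamma_\sigma}\pi\ln\frac{\epsilon_{d\sigma}}D-\frac{\Gamma_\uparrow\Gamma_\downarrow}{\pi^2}\sum_\sigma\frac1{\epsilon_{d\bar\sigma}}\ln\frac{\epsilon_{d\sigma}}D.$$

The condition $\partial E_0/\partial B=0$ reproduces Eq. (29), including the constant $-1$. Also, for $\Gamma\ll T$ the product $w\eta_\sigma$ reduces to the Fermi factor for holes of spin $\sigma$. Equation (3) then becomes the second-order level shift at finite temperature.

We turn to transport in the Kondo regime, with $|B|,T\ll\Gamma$. The weight $w$ restricts Eq. (3) to $x\gtrsim\Lambda_0$, where $\eta_\uparrow-\eta_\downarrow=O(B/\Gamma)$. It follows that $p\,\partial F/\partial p=-B_{\rm ex}m+O(pB)$ for arbitrary $B/T_K$ and $T/T_K$, so the first-order perturbation is a pure field.

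To reach $B_{\rm ex}\sim T_K$ we invoke the usual Kondo universality. In the limit $p\to0$ at fixed $B_{\rm ex}/T_K$, the exchange anisotropy and spin-dependent potential scattering vanish [8]. The dot is then a Kondo impurity in the field $B+B_{\rm ex}$. For such an impurity, symmetrically biased at $T=0$, the zero-bias maximum of $dI/dV$ becomes a minimum at the field $0.75073\,T_K$, with $T_K=1/4\chi$ [13]. Spin-independent potential scattering only rescales the Kondo part of $dI/dV$ and does not move this point. At fixed $\theta<\pi$ and $B=0$, the peak therefore splits at

$$P_c\cos\frac\theta2=0.75073\sqrt{\frac\pi{2e}}\;\frac{e^{t/2}}{\ln(D/|\epsilon^*|)+\Phi_\eta(t)},\qquad t\to-\infty.\tag{30}$$

The denominator contains all orders in $\Gamma/\epsilon_d$. For example, $D=100\,\Gamma$ and $\epsilon_d=-5\,\Gamma$ give $P_c\approx10^{-3}$ for parallel leads.

The zero-temperature linear conductance is ${\rm Tr}(\mathbf\Gamma_L\mathbf G^r\mathbf\Gamma_R\mathbf G^a)$ in units of $e^2/h$ [6]. The Friedel sum rule [14] gives $G^r_\sigma=-e^{i\pi n_\sigma}\sin(\pi n_\sigma)/\Gamma_\sigma$. With $c=\cos2\pi m$ and $c_0=-\cos\pi(n_\uparrow+n_\downarrow)$, we have

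$$G=\frac{e^2}h\Big[1+c_0c-\frac{P^2\sin^2(\theta/2)}{1-p^2}\,(c+c_0)\,c\Big].\tag{31}$$

Since $n_\sigma=\partial F/\partial\epsilon_{d\sigma}$, Eq. (3) determines $G$ to first order in $P$ for every $\epsilon_d$ and $B$.

Near $\theta=\pi$ the parameter $p$ is small even for large $P$. In the Kondo regime, $m$ then rises along the universal Kondo magnetization curve, on the angular scale

$$\pi-\theta=\frac{\pi T_K}{P\Gamma\,[\ln(D/|\epsilon^*|)+\Phi_\eta(t)]},\tag{32}$$

at which $B_{\rm ex}=T_K$. As $c$ goes from $1$ toward $-1$, $G$ goes from $(1+c_0)(1-P^2)e^2/h$ toward the smaller value $(1-c_0)(1-P^2)e^2/h$. Deep in the Kondo regime the antiparallel configuration is thus not the conductance minimum, contrary to the mean-field finding of Ref. [3]. It is a local maximum for $P^2<c_0/(2+c_0)\simeq1/3$. This behavior is qualitatively known [6], and Eq. (32) supplies its exact scale.

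Compared with earlier work, the leading term of Eq. (28) is the field of Ref. [4]. Its first correction is the one contained in the improved formula of Ref. [9] at large $U$. Equation (26) contains all higher orders and covers the crossover for which Ref. [9] found no adequate analytic description. Equation (3) extends the result to arbitrary temperature and field.

Our results do not replace NRG when $p$ is of order one or $U$ is comparable to $\Gamma$, as in the example $U=6\Gamma$ of Ref. [3]. For $\Gamma\ll U\ll D$, virtual double occupancy lowers the spin-$\sigma$ level by $(\Gamma_{\bar\sigma}/\pi)\ln(D/U)$. One may then replace $D$ by $U$ for $|\epsilon_d|\ll U$, and treat $\epsilon_d\approx-U$ by particle-hole symmetry. This extension holds only to leading order in $\Gamma/U$.

## IV. Summary

We have calculated the free energy of an infinite-$U$ quantum dot between ferromagnetic leads, exactly to first order in $P\cos(\theta/2)$ and to all orders in the tunnel coupling. The result follows from an identity valid for each regular Bethe eigenstate, and it involves only the free energy and occupations of the unpolarized dot. It gives the exchange field at any temperature, and in closed form at zero temperature from the Kondo regime through mixed valence to the empty orbital. Combined with Kondo universality, it determines the exponentially small polarization at which the zero-bias peak splits, and the width of the Kondo feature in the angular dependence of the conductance.
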